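\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A Capacity Formula for Game-Theoretic Channels and for Arbitrarily Varying Channels under Maximal Error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
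The game-theoretic channel of Li is a deterministic model of communication that contains memoryless, zero-error and arbitrarily varying channels. Its capacity was known under a concavity assumption, and was only bounded from above in general. We determine the capacity of every game-theoretic channel over finite alphabets. It is the maximum, over input distributions $P$, of the smaller of two quantities: an information capacity at $P$, and the capacity of the confusability graph within the type $P$. The loss decays exponentially below capacity, and a strong converse holds for every loss less than $1/2$. The same formula gives the capacity of every finite-alphabet arbitrarily varying channel without state constraints, for deterministic codes and maximal error probability. This reduces that long-standing problem exactly to the Shannon capacity of graphs, which it is known to contain. The formula is single-letter when the graph is perfect, and hence whenever there are at most four inputs. Achievability is proved by permuting each block of a zero-error code according to the messages of later blocks, and decoding backward.
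\end{abstract}

\section{Introduction}

Li \cite{li} recently formulated channel coding as a deterministic game. An adversary picks the channel outputs, and the encoder protects itself against decoding errors by buying insurance on them. A channel $W$ specifies the set $W(x)$ of payoff functions on sale when the input is $x$. The main theorem of \cite{li} bounds the capacity by a single-letter quantity,
\begin{equation}
\rC(W)\le\rI(W(\cX)),\label{eq:li}
\end{equation}
and gives equality when the complement of each $W(x)$ is open and convex. That condition covers discrete memoryless channels with or without feedback. It generally fails once the adversary has a choice of noise distribution, and (\ref{eq:li}) can then be strict.

The general case contains Shannon's zero-error capacity \cite{shannon}, so any formula for $\rC(W)$ must involve the Shannon capacity of graphs. The same difficulty is familiar from the arbitrarily varying channel (AVC) with deterministic codes and maximal error probability \cite{kw,ahl70,ck81}. In both problems, random noise and worst-case confusion act together, and it was expected in \cite{li} that the general problem is harder than the zero-error one. This leads to the following question.

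\smallskip
\emph{Is zero-error capacity the only obstacle to a capacity formula, or does its interaction with random noise create a further one?}
\smallskip

We show that it is the only obstacle. For every game-theoretic channel over finite alphabets,
\begin{equation}
\rC(W)=\max_{P}\,\min\{\rI(W,P),\,\rC(G,P)\}.\label{eq:intro}
\end{equation}
Here $\rI(W,P)$ is a single-letter quantity whose maximum over $P$ is the bound (\ref{eq:li}), and $\rC(G,P)$ is the capacity of the confusability graph $G$ of $W$ within the type $P$. Each term is the rate limit imposed by one simple attack. Our contribution is a single code that meets both limits. The main consequences are as follows.
\begin{itemize}
\item \emph{No concavity assumption is needed.} Theorem \ref{thm:cap} proves (\ref{eq:intro}), with exponentially small loss and a strong converse for losses below $1/2$. It tells exactly when (\ref{eq:li}) is tight. A channel given by a single cone $A$ has capacity either $0$ or $\rI(A)$ (Corollary \ref{cor:tight}).
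\item \emph{The maximal-error AVC capacity obeys the same formula} (Theorem \ref{thm:avc}). It does not change if the jammer is shown the past outputs.
\item \emph{The general problem reduces to the zero-error problem.} The capacity can be expressed through the ordinary Shannon capacities of graphs obtained from $G$ by duplicating vertices. For perfect $G$, this gives a single-letter formula (Theorem \ref{thm:shannon}).
\end{itemize}
We do not evaluate the Shannon capacity of any new graph, and $\rC(G,P)$ remains a multi-letter quantity for general $G$.

Section \ref{sec:prev} discusses earlier work, and Section \ref{sec:example} explains the construction on an example. Section \ref{sec:game} recalls the game, and Section \ref{sec:types} defines the two terms of (\ref{eq:intro}). The capacity theorem and its converse are in Section \ref{sec:cap}, and achievability is in Section \ref{sec:ach}. Section \ref{sec:cases} treats special cases, and Section \ref{sec:shannon} gives the reduction to Shannon capacity.

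\subsection*{Notations}

We use base-$2$ logarithms and write $[L]=\{1,\ldots,L\}$. For a finite set $\cY$, $\Delta_{\cY}$ is the set of distributions on $\cY$, and $\Delta_{\cY}^{+}$ is the set of those with full support. Inequalities between functions, and operations such as $2^{-a}$, are pointwise. We write $\ip{p}{a}=\sum_{y}p(y)a(y)$. For $a\in\RR^{\cY}$ and $K\subseteq\Delta_{\cY}$, let
\[
a^{\circ\Delta}:=\{p\in\Delta_{\cY}:\ip{p}{a}\le0\},\qquad K^{\circ}:=\{a\in\RR^{\cY}:\ip{p}{a}\le0\text{ for all }p\in K\}.
\]
The \emph{type} of a word is its empirical distribution. Words in $\cT^{k}$ have at most $(k+1)^{|\cT|}$ types, and the uniform distribution on the words of type $Q$ is at most $(k+1)^{|\cT|}$ times the product distribution $Q^{k}$ \cite[Ch.~2]{ckbook}.

By the \emph{minimax theorem} we mean the following case of Sion's theorem \cite{sion}. Consider a real function on a product of two convex sets, one of which is compact. If it is concave and upper semicontinuous in the maximized variable, and convex and lower semicontinuous in the minimized variable, then the supremum and infimum can be exchanged.

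\section{Previous Works}\label{sec:prev}

\subsection{Game-Theoretic Channels}

The game, the quantity $\rI(A)$ and the bound (\ref{eq:li}) are due to Li \cite[Thm.~21]{li}, who built on the game-theoretic probability of Ville \cite{ville} and of Shafer and Vovk \cite{sv}. Li also showed that zero-error channels and AVCs with feedback are special cases \cite[Thms.~23, 24, 28]{li}. Our Lemma \ref{lem:hedge} is the usual multiplicative betting strategy of \cite{ville,sv}, run on several accounts.

\subsection{Arbitrarily Varying Channels under Maximal Error}

For deterministic codes and maximal error, Kiefer and Wolfowitz \cite{kw} found when the capacity of an AVC is positive. Ahlswede and Wolfowitz \cite{aw} determined it for binary outputs, and Ahlswede \cite{ahl70} showed that the general problem contains the zero-error capacity. Following Ahlswede \cite{ahl80}, Csisz\'ar and K\"orner \cite{ck81} proved that the rate
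\begin{equation}
\max_{P}\,\min\{\rI(W,P),\,\mathrm{D}_{\mathrm{CK}}(P)\}\label{eq:ck}
\end{equation}
is achievable. Here $W$ is the channel associated with the AVC in Section \ref{subsec:avc}, and $\mathrm{D}_{\mathrm{CK}}(P)$ is the minimum of $I(X;X')$ over pairs that are almost surely confusable and have both marginals equal to $P$. This determines the capacity when the second term is inactive at a maximizer of the first.

The paper \cite{ck81} is the closest to ours, and it is also where the capacity of a graph within a type was introduced. The term $\mathrm{D}_{\mathrm{CK}}(P)$ is the random coding lower bound on $\rC(G,P)$, and we replace it by $\rC(G,P)$ itself. For AVCs, the two attacks in our converse are classical, and we claim novelty only for achievability. To our knowledge, the capacity was previously unknown even in terms of graph capacities. See \cite{ln,dey} for surveys, \cite{lc} for an information-spectrum expression, and \cite[Rem.~8]{bakshi} for a recent comment on the status of such problems.

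\subsection{List Decoding, Feedback and Block Markov Coding}

Ahlswede \cite{ahl93} showed that lists of constant size approach the rate $\max_{P}\rI(W,P)$ on an AVC under maximal error. We bound list sizes by the standard random coding argument, which goes back to Elias \cite{elias}.

With feedback, the encoder can learn the list and then resolve it. Ahlswede \cite{ahl73} determined the feedback capacity of row-convex AVCs by reducing lists in this way, and our result for single cones extends his dichotomy. Ahlswede and Cai \cite{ac} treated general AVCs with feedback, for a jammer who fixes the states in advance. In our setting the inputs cannot depend on feedback, so they must be able to resolve whichever list arises.

We borrow block Markov coding from \cite{ceg}, backward decoding from \cite{wm}, and decoding by pairwise comparisons from \cite{ck81}. Random permutations of coordinates are also a classical tool for AVCs \cite{ahl86}. In our code, the permutations are selected by the message itself, so no shared randomness is required.

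\section{Motivating Example: The Pentagon with Erasures}\label{sec:example}

Let the input be $x\in\mathbb{Z}_{5}$. A jammer who knows the codeword chooses whether the channel carries $x$ or $x+1$. The symbol is then erased with probability $\zeta<1$, independently of everything else. For $\zeta=0$ this is Shannon's pentagon, whose capacity is $\frac12\log5\approx1.161$ \cite{shannon,lovasz}. It is attained by concatenating the pairs $(x,2x)$.

For $\zeta>0$, neither obvious approach attains this rate. Protecting Shannon's code by an outer code costs rate, since an erasure makes some of the pairs confusable. A random code copes well with erasures, but the rate (\ref{eq:ck}) is at most $1$.\footnote{Let $J$ be the confusability matrix, with ones on the diagonal. Lagrange duality gives $\mathrm{D}_{\mathrm{CK}}(P)=\sup_{u\in\Delta_{\cX}^{+}}(-2D(P\Vert u)-\log u^{\top}Ju)$, and $u^{\top}Ju\ge1/\alpha(G)$ by the Motzkin--Straus theorem \cite{ms}. Hence $\mathrm{D}_{\mathrm{CK}}(P)\le\log\alpha(G)$, where $\alpha$ is the independence number.} We will prove in Section \ref{subsec:pentagon} that the capacity is
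\begin{equation}
\min\Big\{(1-\zeta)\log\frac52,\ \frac12\log5\Big\}.\label{eq:pentagon}
\end{equation}
Thus, erasing up to $12\%$ of the symbols at random costs no rate at all.

Informally, the code works as follows. Split the message into parts $m_{1},\ldots,m_{B}$. Block $j$ carries $m_{j}$, encoded by a zero-error code in which any two words are distinguishable in a small positive fraction of the coordinates. The coordinates of block $j$ are shuffled by a permutation selected by the \emph{later} parts $m_{j+1},\ldots,m_{B}$. An extra block $0$ carries a fixed word, shuffled according to the whole message.

Suppose the later parts have already been decoded. Different values of $m_{j}$ select independent permutations in all blocks before $j$. These blocks therefore act as a random code, and narrow $m_{j}$ down to a list of bounded size. In block $j$ itself, all candidates use the same permutation, so the zero-error code separates every two of them. The list is settled before block $j$ begins. Hence, only a bounded number of pairwise tests have to succeed, and the jammer cannot choose a competitor after seeing how the tests turn out.

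\section{The Channel Coding Game}\label{sec:game}

We recall the model of \cite{li}. A \emph{pricing downward closed (DC) cone} over $\cY$ is a set $A\subseteq\RR^{\cY}$ such that $a\in A$, $\gamma\ge0$ and $b\le\gamma a$ imply $b\in A$. Its elements are called \emph{portfolios}. It need not be convex. A \emph{game-theoretic channel} $W$ assigns a pricing DC cone $W(x)$ over $\cY$ to each input $x\in\cX$.

\begin{defn}[\cite{li}]
A \emph{strategy} for the game $(W,n,L,\epsilon)$ consists of codewords $x^{n}(m)\in\cX^{n}$ for $m\in[L]$, portfolios $w_{i}(m,y^{i-1})\in W(x_{i}(m))$ for $i\in[n]$ and $y^{i-1}\in\cY^{i-1}$, and a decoder $\hat{m}:\cY^{n}\to[L]$. It is \emph{winning} if
\begin{equation}
\sum_{i=1}^{n}w_{i}(m,y^{i-1})(y_{i})-\mathbf{1}\{\hat{m}(y^{n})\neq m\}\ge-\epsilon\quad\text{for all }m,y^{n}.\label{eq:win}
\end{equation}
The game is a \emph{guaranteed win} if a winning strategy exists. For $0<\epsilon<1$, let $\rC_{\epsilon}(W)$ be the supremum of the rates $R\ge0$ for which $(W,n,\lfloor2^{nR}\rfloor,\epsilon)$ is a guaranteed win for infinitely many $n$. The \emph{capacity} is $\rC(W):=\inf_{\epsilon}\rC_{\epsilon}(W)$.
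\end{defn}

The portfolios may depend on past outputs, whereas the inputs may not. The quantity in (\ref{eq:li}) is the \emph{information capacity}
\[
\rI(A):=\inf_{q\in\Delta_{\cY}}\,\sup_{a\in A}\,\inf_{p\in a^{\circ\Delta}}D(p\Vert q)
\]
of the cone $A=W(\cX):=\bigcup_{x}W(x)$.

An input with $W(x)=\emptyset$ cannot be used and may be deleted. If some $W(x)=\RR^{\cY}$, the capacity is infinite. \emph{From now on, $W(x)\notin\{\emptyset,\RR^{\cY}\}$ for all $x$, and $\cX,\cY$ are finite and nonempty unless stated otherwise.} Then $0\in W(x)$, and no $a\in W(x)$ satisfies $a>0$. Consequently, $a^{\circ\Delta}$ is nonempty, compact and convex for every $a\in W(x)$.

\section{Two Capacities Within a Type}\label{sec:types}

The first quantity refines the information capacity by fixing the input distribution.

\begin{defn}\label{def:I}
For $q\in\Delta_{\cY}^{+}$, define $d(q)\in\RR^{\cX}$ by
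\[
d_{x}(q):=\sup_{a\in W(x)}\,\min_{p\in a^{\circ\Delta}}D(p\Vert q).
\]
The \emph{information capacity of $W$ at} $P\in\Delta_{\cX}$ is $\rI(W,P):=\inf_{q\in\Delta_{\cY}^{+}}\ip{P}{d(q)}$.
\end{defn}

Note that $0\le d_{x}(q)\le-\log\min_{y}q(y)$. The second quantity depends only on which inputs can be told apart.

\begin{defn}\label{def:G}
Inputs $x,x'$, possibly equal, are \emph{distinguishable} if $a+b>0$ for some $a\in W(x)$ and $b\in W(x')$. Otherwise they are \emph{confusable}. The \emph{confusability graph} $G$ records the confusable pairs. An input that is distinguishable from itself is \emph{self-distinguishable}.

Two words are distinguishable if their letters are distinguishable in some coordinate. A \emph{$G$-code} of length $k$ and size $M$ is a list of words $c(1),\ldots,c(M)\in\cX^{k}$ such that $c(\mu)$ and $c(\mu')$ are distinguishable whenever $\mu\ne\mu'$. The \emph{capacity of $G$ within the type} $P\in\Delta_{\cX}$ is
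\[
\rC(G,P):=\lim_{\delta\downarrow0}\,\sup\frac{\log M}{k},
\]
where the supremum is over $G$-codes, of any length $k$ and size $M$, whose words have a common type $P'$ with $\Vert P'-P\Vert_{1}\le\delta$.
\end{defn}

If no input is self-distinguishable, then $G$ is an ordinary graph once its loops are ignored, and $G$-codes are independent sets in its strong powers. In this case $\rC(G,P)$ is the quantity of \cite{ck81}, since there are polynomially many types and products of $G$-codes are $G$-codes.

A self-distinguishable input lets the encoder signal through its choice of portfolio alone. Any number of copies of a word containing such an input form a $G$-code, so $\rC(G,P)=\infty$ for all $P$ in this case.

The following properties are proved in Appendix \ref{app:props}.

\begin{prop}\label{prop:props}
We have:
\begin{enumerate}
\item $d_{x}(q)=\sup_{a\in W(x)}\big(-\log\ip{q}{2^{-a}}\big)$, and $d_{x}$ is convex and continuous on $\Delta_{\cY}^{+}$.
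\item $\rI(W,\cdot)$ is concave and continuous, and $\max_{P}\rI(W,P)=\rI(W(\cX))$.
\item If no input is self-distinguishable, $\rC(G,\cdot)$ is concave and upper semicontinuous, with values in $[0,\log|\cX|]$.
\end{enumerate}
\end{prop}

\section{Capacity Theorem}\label{sec:cap}

Our main result is the following. The maximum in it is attained by Proposition \ref{prop:props}.

\begin{thm}[Capacity of game-theoretic channels]\label{thm:cap}
The capacity of $W$ is
\begin{equation}
\rC(W)=\max_{P\in\Delta_{\cX}}\,\min\{\rI(W,P),\,\rC(G,P)\}.\label{eq:cap}
\end{equation}
Moreover:
\begin{itemize}
\item (Exponentially small loss) For each $0\le R<\rC(W)$, there is $\gamma>0$ such that $(W,n,\lfloor2^{nR}\rfloor,2^{-\gamma n})$ is a guaranteed win for all large $n$. The accumulated payoff of the portfolios can be kept at least $-2^{-\gamma n}$ at all times.
\item (Strong converse) $\rC_{\epsilon}(W)=\rC(W)$ for every $0<\epsilon<1/2$.
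\end{itemize}
\end{thm}

Write $C^{*}$ for the right-hand side of (\ref{eq:cap}). We prove here that $\rC_{\epsilon}(W)\le C^{*}$ for $\epsilon<1/2$, and leave achievability to Section \ref{sec:ach}. The two parts of the next lemma correspond to the two terms of $C^{*}$.

\begin{lem}\label{lem:conv}
Consider a winning strategy for $(W,n,L,\epsilon)$.
\begin{enumerate}
\item If $\epsilon<1/2$, the codewords form a $G$-code.
\item For every $q\in\Delta_{\cY}^{+}$ and $P\in\Delta_{\cX}$, the number of messages whose codeword has type $P$ is at most
\[
\frac{2}{1-\epsilon}\,2^{n\ip{P}{d(q)}+\lambda},\qquad\lambda:=\sqrt{2n\nu/(1-\epsilon)},
\]
where $\nu>0$ depends only on $q$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Suppose the codewords of $m\ne m'$ are confusable in every coordinate. We can then choose $y_{1},\ldots,y_{n}$ successively so that $w_{i}(m,y^{i-1})(y_{i})+w_{i}(m',y^{i-1})(y_{i})\le0$ for all $i$. On this output, the decoder is wrong for at least one of $m,m'$. Adding (\ref{eq:win}) for the two messages gives $-1\ge-2\epsilon$, which proves the first part.

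For the second part, let $\mathcal{D}_{m}:=\{y^{n}:\hat{m}(y^{n})=m\}$. Define a distribution $\Pi_{m}$ on $\cY^{n}$ by drawing $Y_{i}$, given $Y^{i-1}$, from the minimizer $p_{i}$ of $D(\cdot\Vert q)$ over $w_{i}(m,Y^{i-1})^{\circ\Delta}$. Every portfolio has nonpositive expected payoff under $\Pi_{m}$. Taking expectations in (\ref{eq:win}) and using Definition \ref{def:I}, we get
\begin{equation}
\Pi_{m}(\mathcal{D}_{m})\ge1-\epsilon,\qquad D(p_{i}\Vert q)\le d_{x_{i}(m)}(q).\label{eq:pim}
\end{equation}
Let $\nu:=1+\max_{p}\sum_{y}p(y)\log^{2}(p(y)/q(y))<\infty$. The variables $\log(p_{i}(Y_{i})/q(Y_{i}))-D(p_{i}\Vert q)$ are martingale differences of variance at most $\nu$. If $x^{n}(m)$ has type $P$, Chebyshev's inequality shows that
\[
\Pi_{m}(Y^{n})\le2^{n\ip{P}{d(q)}+\lambda}\,q^{n}(Y^{n})
\]
except on an event of probability at most $n\nu/\lambda^{2}=(1-\epsilon)/2$. Therefore $q^{n}(\mathcal{D}_{m})\ge\frac{1-\epsilon}{2}2^{-n\ip{P}{d(q)}-\lambda}$. The sets $\mathcal{D}_{m}$ are disjoint, and the bound follows.
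\end{IEEEproof}

\begin{IEEEproof}[Converse of Theorem \ref{thm:cap}]
Let $\epsilon<1/2$, and suppose $(W,n,\lfloor2^{nR}\rfloor,\epsilon)$ is a guaranteed win for infinitely many $n$. For each such $n$, some type $P_{n}$ is shared by the codewords of at least $\lfloor2^{nR}\rfloor/(n+1)^{|\cX|}$ messages. Pass to a subsequence along which $P_{n}\to P$. The first part of Lemma \ref{lem:conv} gives $\rC(G,P)\ge R$. The second gives $\ip{P}{d(q)}\ge R$ for each fixed $q\in\Delta_{\cY}^{+}$, so $\rI(W,P)\ge R$. Hence $R\le C^{*}$.
\end{IEEEproof}

\begin{rem}
The strong converse can fail at $\epsilon=1/2$. Let $\cX=[3]$, $\cY=[3]\times\{0,1\}$ and $W(x)=K_{x}^{\circ}$. Here $K_{x}$ consists of the distributions under which the first component differs from $x$ and the second is an independent fair bit. Any two sets $K_{x}$ intersect, so all inputs are confusable and $\rC(W)=0$.

By a union bound, there are $\lfloor(9/7)^{n/3}\rfloor$ words in $[3]^{n}$ such that every three of them show three different letters in some coordinate. At most two of these words differ from the first component of $y_{i}$ for all $i\le n$. Let the decoder choose between them using the bit of one further output. At time $i\le n$, the encoder buys the indicator that the first component equals $x_{i}$. If none of these pays, then at most one value of the last bit leads to an error, and the encoder buys the indicator of an error minus $1/2$. This wins with $\epsilon=1/2$, so $\rC_{1/2}(W)>0$. We do not determine $\rC_{\epsilon}(W)$ for $\epsilon\ge1/2$.
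\end{rem}

Finiteness of the input alphabet is inessential, as the next result shows. Its proof is in Appendix \ref{app:infinite}.

\begin{prop}\label{prop:infinite}
If $\cY$ is finite and $\cX$ is arbitrary, then $\rC(W)$ is the supremum of (\ref{eq:cap}) over all restrictions of $W$ to finite sets of inputs.
\end{prop}

\section{Achievability by Backward Decoding}\label{sec:ach}

\subsection{Hedging and Scoring}

The first lemma reduces the game to a combinatorial task. It is enough to decode correctly whenever a few sums of payoffs stay small.

\begin{lem}\label{lem:hedge}
Fix codewords $x^{n}(m)$, $m\in[L]$, and a decoder. Suppose that $m$ and $y^{i-1}$ determine a portfolio $a_{i}\in W(x_{i}(m))$ with $|a_{i}|\le\Gamma$, and an \emph{account} $r_{i}\in[N]$. Let $0<\tau\le n\Gamma$. Suppose that $\hat{m}(y^{n})=m$ whenever
\begin{equation}
\sum_{i:\,r_{i}=r}a_{i}(y_{i})<\tau\quad\text{for all }r\in[N].\label{eq:accounts}
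\end{equation}
Then $(W,n,L,\epsilon)$ is a guaranteed win for every $\epsilon\ge N\exp(-\tau^{2}/(4n\Gamma^{2}))$, and the accumulated payoff is never below $-\epsilon$.
\end{lem}

\begin{IEEEproof}
Let $\theta:=\tau/(2n\Gamma^{2})$, so that $\theta\Gamma\le1/2$. Give each account an initial capital of $\epsilon/N$. At time $i$, if account $r_{i}$ holds $\kappa$, buy $w_{i}=\theta\kappa a_{i}\in W(x_{i}(m))$ and add the payoff to that account. Its capital is multiplied by $1+\theta a_{i}(y_{i})>0$. The accumulated payoff equals the total capital minus $\epsilon$, and so is at least $-\epsilon$.

If the decoder errs, then (\ref{eq:accounts}) fails for some $r$. Since $\ln(1+z)\ge z-z^{2}$ for $|z|\le1/2$, that account ends with at least
\[
\frac{\epsilon}{N}\exp(\theta\tau-n\theta^{2}\Gamma^{2})=\frac{\epsilon}{N}\exp\Big(\frac{\tau^{2}}{4n\Gamma^{2}}\Big)\ge1.
\]
Hence (\ref{eq:win}) holds in all cases.
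\end{IEEEproof}

The second lemma provides finitely many portfolios that play the role of log-likelihoods. Against any fixed output, a random word is unlikely to have a small total payoff. The proof is a separation argument, given in Appendix \ref{app:score}.

\begin{lem}\label{lem:score}
Let $P\in\Delta_{\cX}$ have rational entries, and let $R<\rI(W,P)$. There exist a finite set $\cT$, a rational $Q\in\Delta_{\cT}$, and inputs $x(t)\in\cX$ and portfolios $a_{t}\in W(x(t))$ for $t\in\cT$, with the following properties. If $T\sim Q$, then $x(T)\sim P$. If $kQ$ has integer entries and $T^{k}$ is uniform over the words of type $Q$, then
\[
\EE\Big[2^{-\sum_{i=1}^{k}a_{T_{i}}(y_{i})}\Big]\le(k+1)^{|\cT|}2^{-kR}\quad\text{for all }y^{k}\in\cY^{k}.
\]
\end{lem}

\subsection{The Codebook}

Rate $0$ is achieved with one message and zero portfolios, so assume $C^{*}>0$. Fix $0\le R<R_{1}<R_{2}<C^{*}$. Put $\eta:=(R_{2}-R_{1})/3$, and fix an integer $B\ge1$ with $R_{1}B/(B+1)>R$.

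Apply Definition \ref{def:G} and the continuity of $\rI(W,\cdot)$ at a maximizer of (\ref{eq:cap}). This gives a $G$-code of some length $k_{0}$ and size $M_{0}\ge2^{k_{0}R_{2}}$, whose words have a common type $P$ with $\rI(W,P)>R_{2}$. Apply Lemma \ref{lem:score} to $P$ and $R_{2}$, obtaining $\cT$, $Q$, $x(t)$ and $a_{t}$. Below, $k$ is a large multiple of $k_{0}$ such that $kQ$ has integer entries, and $M:=\lceil2^{kR_{1}}\rceil$. No constant depends on $k$.

We first add some distance to the $G$-code. For $0<\beta_{0}\le1/2$, the Gilbert--Varshamov greedy construction gives at least
\[
\big(M_{0}^{1-\beta_{0}}\,2^{-H_{\mathrm{b}}(\beta_{0})}\big)^{k/k_{0}}
\]
strings in $[M_{0}]^{k/k_{0}}$ at pairwise Hamming distance at least $\beta_{0}k/k_{0}$, where $H_{\mathrm{b}}$ is the binary entropy function. Fix $\beta_{0}$ so small that this number is at least $2^{kR_{1}}$, and let $\beta:=\beta_{0}/k_{0}$. Replacing each symbol by the corresponding word of the $G$-code yields $M$ words in $\cX^{k}$ of type $P$. Any two of them are distinguishable in at least $\beta k$ coordinates. Since $x(\cdot)$ maps $Q$ to $P$, we can lift them to words $t(1),\ldots,t(M)\in\cT^{k}$ of type $Q$.

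A message is a tuple $m=(m_{1},\ldots,m_{B})\in[M]^{B}$. Set $m_{0}:=1$, and write $m_{>j}:=(m_{j+1},\ldots,m_{B})$. For each $j\in\{0,\ldots,B\}$ and $s\in[M]^{B-j}$, we will choose a permutation $\pi_{j,s}$ of the $k$ coordinates. Transmission uses blocks $0,1,\ldots,B$, in this order, each of length $k$. Define
\begin{equation}
u_{j}(m):=\pi_{j,m_{>j}}\big(t(m_{j})\big)\in\cT^{k}.\label{eq:codeword}
\end{equation}
The $i$-th input of block $j$ is $x(u_{j,i}(m))$. Denote the corresponding output by $y_{j,i}$, and the outputs of blocks $0,\ldots,j-1$ by $y_{<j}$. The \emph{score} of $m$ in block $j$ is
\[
\sigma_{j}(m):=\sum_{i=1}^{k}a_{u_{j,i}(m)}(y_{j,i}).
\]
For $j\in[B]$ and $s\in[M]^{B-j}$, define the \emph{list}
\[
\Lambda_{j}(s,y_{<j}):=\big\{m_{j}:\ m\in[M]^{B},\ m_{>j}=s,\ \sigma_{h}(m)\le\eta k\text{ for all }0\le h<j\big\}.
\]

\begin{lem}\label{lem:list}
Let $\ell:=\lceil B(R_{1}+\log|\cY|)/\eta\rceil$. For all large $k$, the permutations can be chosen so that $|\Lambda_{j}(s,y_{<j})|\le\ell$ for all $j,s,y_{<j}$.
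\end{lem}

\begin{IEEEproof}
Draw all the permutations independently and uniformly, and fix $j,s,y_{<j}$. For a fixed message $m$, the words $u_{0}(m),\ldots,u_{j-1}(m)$ are independent and uniform over the words of type $Q$. By Lemma \ref{lem:score} and Markov's inequality,
\[
\PP(\sigma_{h}(m)\le\eta k)\le\xi:=(k+1)^{|\cT|}2^{k(\eta-R_{2})}.
\]
For large $k$, we have $M\xi\le2(k+1)^{|\cT|}2^{-2\eta k}\le2^{-\eta k}$. A union bound over $m_{1},\ldots,m_{j-1}$ gives, for each $\mu\in[M]$,
\[
\PP(\mu\in\Lambda_{j}(s,y_{<j}))\le M^{j-1}\xi^{j}\le2^{-\eta k}/M.
\]
This event depends only on the permutations $\pi_{h,m_{>h}}$ with $h<j$ and $m_{j}=\mu$. Because $h<j$, the index $m_{>h}$ contains $m_{j}$. Different values of $\mu$ therefore involve disjoint families of permutations, and the events are independent. Hence
\[
\PP(|\Lambda_{j}(s,y_{<j})|>\ell)\le\binom{M}{\ell+1}\Big(\frac{2^{-\eta k}}{M}\Big)^{\ell+1}\le2^{-\eta k(\ell+1)}.
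\]
The number of triples $(j,s,y_{<j})$ is at most $BM^{B}|\cY|^{Bk}\le B2^{B}2^{\eta k\ell}$. So the probability that some list is too large is at most $B2^{B}2^{-\eta k}$, which is less than $1$ for large $k$.
\end{IEEEproof}

Fix such permutations. Everything from here on is deterministic.

\subsection{Resolving the Lists}

\begin{IEEEproof}[Achievability of Theorem \ref{thm:cap}]
For each ordered distinguishable pair $(x,x')$, scale the portfolios in Definition \ref{def:G} to obtain
\[
b_{x,x'}\in W(x),\qquad b'_{x,x'}\in W(x'),\qquad b_{x,x'}+b'_{x,x'}\ge2.
\]
Let $\Gamma\ge1$ bound the absolute values of all these portfolios and of all the $a_{t}$. Set
\[
\tau:=\Big\lfloor k\min\Big\{\frac{\beta}{\ell^{2}},\,\frac{\eta}{1+\Gamma\ell}\Big\}\Big\rfloor,
\]
so that $1\le\tau\le k$ for large $k$.

\emph{Tests.} For every $j\in[B]$, $s$ and $y_{<j}$, we fix tests for the list $\Lambda=\Lambda_{j}(s,y_{<j})$ as follows. The input word of a candidate $\mu\in\Lambda$ is the image of $\pi_{j,s}(t(\mu))$ under $x(\cdot)$. All candidates use the same permutation, so any two of these words are distinguishable in at least $\beta k\ge\ell^{2}\tau$ coordinates. We can thus greedily assign to each pair $\{\mu,\mu'\}\subseteq\Lambda$ a set $E_{\{\mu,\mu'\}}$ of $\tau$ coordinates in which the two words are distinguishable, with different pairs receiving disjoint sets.

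Suppose $\mu<\mu'$, and their input letters at $i\in E_{\{\mu,\mu'\}}$ are $x$ and $x'$, respectively. The \emph{test portfolio} at $i$ is $b_{x,x'}$ for $\mu$, and $b'_{x,x'}$ for $\mu'$. For distinct $\mu,\mu'\in\Lambda$, in either order, say that $\mu$ \emph{beats} $\mu'$ if the test portfolios of $\mu$ on $E_{\{\mu,\mu'\}}$, evaluated at the outputs of block $j$, pay less than $\tau$ in total. The totals of $\mu$ and $\mu'$ add up to at least $2\tau$, so they cannot beat each other. In particular, at most one member of $\Lambda$ beats all the other members.

\emph{Decoder.} For $j=B,B-1,\ldots,1$, let $\hat{m}_{j}$ be the member of $\Lambda_{j}(\hat{m}_{>j},y_{<j})$ that beats all the others. If there is none, let $\hat{m}_{j}=1$.

\emph{Portfolios and accounts.} We use Lemma \ref{lem:hedge} with the $N=(B+1)(\ell+1)$ accounts $(j,r)$, where $0\le j\le B$ and $0\le r\le\ell$. When block $j\ge1$ begins, $\Lambda=\Lambda_{j}(m_{>j},y_{<j})$ and its tests are determined by the message and the past outputs. Suppose that $m_{j}\in\Lambda$, and that $\mu'\neq m_{j}$ is the $r$-th smallest member of $\Lambda$. At the coordinates in $E_{\{m_{j},\mu'\}}$, select the test portfolio of $m_{j}$ and the account $(j,r)$. At every other coordinate $i$ of any block $j\ge0$, select $a_{u_{j,i}(m)}$ and the account $(j,0)$. The sets $E$ are disjoint, so exactly one portfolio is selected at each time. It belongs to the cone of the input being sent.

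\emph{Correctness.} Suppose (\ref{eq:accounts}) holds. In each block $h$, at most $\ell\tau$ coordinates are used for tests, and the remaining ones are charged to the account $(h,0)$. Hence
\[
\sigma_{h}(m)<\tau+\Gamma\ell\tau\le\eta k\quad\text{for all }h.
\]
It follows that $m_{j}\in\Lambda_{j}(m_{>j},y_{<j})$ for every $j\in[B]$. Condition (\ref{eq:accounts}) for the accounts $(j,r)$ with $r\ge1$ now says that $m_{j}$ beats every other member of this list. Downward induction on $j$ gives $\hat{m}=m$.

By Lemma \ref{lem:hedge}, the game with blocklength $(B+1)k$ and $M^{B}$ messages is a guaranteed win with loss
\[
N\exp\Big(-\frac{\tau^{2}}{4(B+1)k\Gamma^{2}}\Big).
\]
This decays exponentially in $k$, because $\tau$ grows linearly. For an arbitrary large $n$, take the largest admissible $k$ with $(B+1)k\le n$, and fill the $O(1)$ remaining times with any input and the zero portfolio. Since $R_{1}B/(B+1)>R$, we have $M^{B}\ge2^{nR}$ for large $n$. Discarding surplus messages completes the proof.
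\end{IEEEproof}

\section{Special Cases}\label{sec:cases}

\subsection{Tightness of the Information Bound, and Single-Cone Channels}

A \emph{single-cone channel} has one input, and is described by one cone $A$. Such channels model noiseless feedback \cite{li}.

\begin{cor}\label{cor:tight}
We have:
\begin{enumerate}
\item $\rC(W)=\rI(W(\cX))$ if and only if some maximizer $P$ of $\rI(W,\cdot)$ satisfies $\rC(G,P)\ge\rI(W,P)$. This is always the case if some input is self-distinguishable.
\item $\rC(W)>0$ if and only if some pair of inputs, possibly equal, is distinguishable.
\item A single-cone channel $A$ has capacity $\rI(A)$ if $a+b>0$ for some $a,b\in A$, and capacity $0$ otherwise.
\end{enumerate}
\end{cor}

\begin{IEEEproof}
The first statement follows from Theorem \ref{thm:cap} and Proposition \ref{prop:props}.

If no pair is distinguishable, every $G$-code has size $1$, so $\rC(W)=0$. Otherwise, take $a\in W(x)$ and $b\in W(x')$ with $a+b>0$, and let $P$ be uniform on $\{x,x'\}$. Then $\rC(G,P)\ge1$. The compact sets $a^{\circ\Delta}$ and $b^{\circ\Delta}$ are disjoint, so Pinsker's inequality bounds $\max\{d_{x}(q),d_{x'}(q)\}$ away from $0$ uniformly in $q$. Thus $\rI(W,P)>0$, which proves the second statement.

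The third statement follows from the first two.
\end{IEEEproof}

\subsection{Arbitrarily Varying Channels with Feedback}

The next proposition, proved in Appendix \ref{app:convex}, translates our definitions for cones that come from sets of distributions.

\begin{prop}\label{prop:convex}
Let $W(x)=\bigcup_{z\in\cZ}K_{x,z}^{\circ}$, where $\cZ$ is finite and each $K_{x,z}\subseteq\Delta_{\cY}$ is nonempty, compact and convex. Then $x,x'$ are distinguishable if and only if $K_{x,z}\cap K_{x',z'}=\emptyset$ for some $z,z'$. Also,
\[
d_{x}(q)=\max_{z}\min_{p\in K_{x,z}}D(p\Vert q),\qquad\rI(W,P)=\max_{P_{Z|X}}\,\min_{P_{Y|X,Z}}I(X,Z;Y),
\]
where $X\sim P$ and the last minimum is subject to $P_{Y|X,Z}(\cdot|x,z)\in K_{x,z}$ for all $x,z$.
\end{prop}

The AVC with feedback of \cite{li} is a channel $p_{Y|X,Z,V}$ over finite alphabets. The inputs $X_{i}$ depend only on the message. The inputs $Z_{i}$ and the jammer's states $V_{i}$ may also depend on past outputs. Let $K_{x,z}$ be the convex hull of the distributions $p_{Y|X,Z,V}(\cdot|x,z,v)$ over $v$. By \cite[Thm.~28]{li}, this AVC has a code with blocklength $n$, $L$ messages and maximal error $\epsilon$ if and only if $(W,n,L,\epsilon)$ is a guaranteed win, for $W$ as in Proposition \ref{prop:convex}. Its capacity is therefore
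\[
\max_{P_{X,Z}}\,\min\Big\{\min_{P_{V|X,Z}}I(X,Z;Y),\ \rC(G,P_{X})\Big\}.
\]

\begin{rem}
Theorem \ref{thm:cap} contains the equality case of \cite{li}. If the complement of $W(x)$ is open and convex, separation shows that $W(x)$ is a union of halfspaces $\{p\}^{\circ}$. If two different halfspaces occur for some $x$, then $x$ is self-distinguishable, and Corollary \ref{cor:tight} applies. Otherwise $W(x)=\{p_{x}\}^{\circ}$ for all $x$, and $x,x'$ are confusable exactly when $p_{x}=p_{x'}$. Counting the sequences $(p_{x_{1}},\ldots,p_{x_{k}})$ of a given type then shows that $\rC(G,P)$ is at least the entropy of the random vector $p_{X}$, $X\sim P$. This entropy is at least $I(X;Y)=\rI(W,P)$.
\end{rem}

\subsection{Arbitrarily Varying Channels under Maximal Error}\label{subsec:avc}

Consider a classical AVC $p(y|x,s)$ with finite $\cX,\cY$, an arbitrary nonempty state set, no state constraint and no feedback. A deterministic code has \emph{maximal error} at most $\epsilon$ if its error probability is at most $\epsilon$ for every message and every state sequence. Let $K_{x}$ be the closed convex hull of the distributions $p(\cdot|x,s)$ over $s$. Let $G$ join $x$ and $x'$ when $K_{x}\cap K_{x'}\neq\emptyset$.

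\begin{thm}\label{thm:avc}
The capacity of the AVC for deterministic codes and maximal error is
\[
\max_{P_{X}}\,\min\Big\{\min_{P_{Y|X}:\,P_{Y|X}(\cdot|x)\in K_{x}\ \forall x}I(X;Y),\ \rC(G,P_{X})\Big\}.
\]
Every smaller rate is achievable with exponentially small error, even if the jammer knows the message and observes the past outputs. No larger rate is achievable with any fixed maximal error $\epsilon<1/2$.
\end{thm}

\begin{IEEEproof}
Let $W(x):=K_{x}^{\circ}$. By Proposition \ref{prop:convex}, the displayed quantity equals $C^{*}$.

Take a winning strategy for $(W,n,L,\epsilon)$, and keep only its codewords and decoder. These form a deterministic code without feedback. Whatever the jammer does, the conditional distribution of $Y_{i}$ given the past lies in $K_{x_{i}(m)}$, so $\EE[w_{i}(m,Y^{i-1})(Y_{i})]\le0$. Taking expectations in (\ref{eq:win}) bounds the error probability by $\epsilon$. Achievability now follows from Theorem \ref{thm:cap}.

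For the converse, we must use a jammer who does not see the outputs. Consider a code with maximal error $\epsilon<1/2$. By averaging over state sequences and taking limits, message $m$ is decoded with probability at least $1-\epsilon$ under every product distribution $\prod_{i}p_{i}$ with $p_{i}\in K_{x_{i}(m)}$. If two codewords were confusable in every coordinate, one such product would serve for both messages, giving $2(1-\epsilon)\le1$. So the codewords form a $G$-code. Next, let $p_{i}$ minimize $D(\cdot\Vert q)$ over $K_{x_{i}(m)}$, and put $\Pi_{m}:=\prod_{i}p_{i}$. Then (\ref{eq:pim}) holds, which is all that the second part of Lemma \ref{lem:conv} requires. Both conclusions of that lemma are thus valid for the code, and the converse in Section \ref{sec:cap} applies unchanged.
\end{IEEEproof}

\subsection{The Pentagon with Erasures}\label{subsec:pentagon}

We now prove (\ref{eq:pentagon}). Since $\zeta<1$, the graph $G$ is the $5$-cycle. The information term is $(1-\zeta)\min I(X;X+S)$, where the minimum is over conditional distributions of $S\in\{0,1\}$ given $X$. An independent uniform $S$ shows that this is at most $(1-\zeta)\log(5/2)$. Equality holds for uniform $X$, because $H(X|X+S)\le1$.

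Lov\'asz's theorem $\Theta(C_{5})=\sqrt5$ \cite{lovasz} gives $\rC(G,P)\le\frac12\log5$ for all $P$. Equality holds for uniform $P$, as one sees by concatenating pairs $(x,2x)$ with each of the five pairs used equally often. The uniform distribution thus maximizes both terms, and Theorem \ref{thm:avc} gives (\ref{eq:pentagon}).

For $\zeta<1-\frac{\log5}{2\log(5/2)}\approx0.1218$, this capacity is strictly below the upper bound (\ref{eq:li}) and strictly above the lower bound (\ref{eq:ck}).

\section{Reduction to the Shannon Capacity of Graphs}\label{sec:shannon}

If some input is self-distinguishable, Corollary \ref{cor:tight} already gives a single-letter capacity. In this section, we assume that there is no such input, and regard $G$ as a simple graph.

For weights $\omega:\cX\to\RR_{>0}$, give the word $x^{k}$ the weight $\prod_{i}\omega(x_{i})$. Let $\alpha_{k}(G,\omega)$ be the largest total weight of a $G$-code of length $k$. It is supermultiplicative in $k$, so we can define
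\[
\Theta(G,\omega):=\lim_{k\to\infty}\alpha_{k}(G,\omega)^{1/k}=\sup_{k}\alpha_{k}(G,\omega)^{1/k}.
\]
The Shannon capacity of $G$ is $\Theta(G):=\Theta(G,1)$. For integer weights, let $G[\omega]$ be the graph in which each $x$ is replaced by $\omega(x)$ mutually nonadjacent copies. Copies of different vertices are adjacent exactly when those vertices are adjacent in $G$.

\begin{thm}\label{thm:shannon}
If no input is self-distinguishable, then
\begin{align}
\rC(W) & =\inf_{\rho\ge0,\ q\in\Delta_{\cY}^{+}}\frac{1}{1+\rho}\log\Theta\big(G,2^{\rho d(q)}\big)\label{eq:dual}\\
 & =\inf_{\rho\ge0,\ q\in\Delta_{\cY}^{+},\ N\in\mathbb{Z}_{>0}}\frac{1}{1+\rho}\log\frac{\Theta\big(G[\lceil N2^{\rho d(q)}\rceil]\big)}{N}.\label{eq:blowup}
\end{align}
If $G$ is perfect, and in particular if $|\cX|\le4$, then
\begin{equation}
\rC(W)=\max_{P_{U,X}}\,\min\{\rI(W,P_{X}),\,H(X|U)\},\label{eq:perfect}
\end{equation}
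where $U$ takes values in the independent sets of $G$, and $X\in U$ almost surely.
\end{thm}

The facts about graph capacities used in the proof are standard (see \cite{cklms,marton} for the connection with graph entropy). We include the short arguments.

\begin{IEEEproof}
Let $f:\Delta_{\cX}\to\RR$ be bounded, concave and upper semicontinuous. Two applications of the minimax theorem, justified by Proposition \ref{prop:props}, give
\begin{align}
\max_{P}\min\{\rI(W,P),f(P)\} & =\min_{0\le\lambda\le1}\max_{P}\big(\lambda\rI(W,P)+(1-\lambda)f(P)\big)\nonumber\\
 & =\inf_{0\le\lambda<1}\,\inf_{q}\,\max_{P}\big(\lambda\ip{P}{d(q)}+(1-\lambda)f(P)\big)\nonumber\\
 & =\inf_{\rho\ge0,\,q}\frac{1}{1+\rho}\max_{P}\big(f(P)+\ip{P}{\rho d(q)}\big).\label{eq:f}
\end{align}
Here $\rho=\lambda/(1-\lambda)$, and $\lambda=1$ can be omitted because the maximum in the first line is continuous in $\lambda$. Next, we have
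\begin{equation}
\log\Theta(G,\omega)=\max_{P}\big(\rC(G,P)+\ip{P}{\log\omega}\big).\label{eq:conj}
\end{equation}
Indeed, a $G$-code of size $M$ with common type $P'$ has weight $M2^{k\ip{P'}{\log\omega}}$, which gives ``$\ge$''. Every $G$-code splits into at most $(k+1)^{|\cX|}$ codes of constant type, and one of type $P$ has size at most $2^{k\rC(G,P)}$, which gives ``$\le$''. Taking $f=\rC(G,\cdot)$ in (\ref{eq:f}) proves (\ref{eq:dual}).

For integer weights, we claim that $\alpha_{k}(G[\omega],1)=\alpha_{k}(G,\omega)$. Replacing every word of a $G$-code by all its copies gives ``$\ge$''. Conversely, take a $G[\omega]$-code. For each coordinate and each $x$, choose one copy of $x$ uniformly and independently, and keep the words made entirely of chosen copies. These words project injectively onto a $G$-code. A word is kept with probability equal to the reciprocal of the weight of its projection. So the expected weight of this $G$-code is the size of the original code, which gives ``$\le$''.

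Thus $\Theta(G[\omega])=\Theta(G,\omega)$ for integer weights. Since $\Theta(G,\omega)$ is monotone and homogeneous in $\omega$, for arbitrary weights we get
\begin{equation}
\Theta(G,\omega)\le\frac{\Theta(G[\lceil N\omega\rceil])}{N}\le\Big(1+\frac{1}{N\min_{x}\omega(x)}\Big)\Theta(G,\omega).\label{eq:round}
\end{equation}
This proves (\ref{eq:blowup}).

Now let $G$ be perfect. By Lov\'asz's theorems \cite{lovasz72}, substituting perfect graphs for the vertices of a perfect graph preserves perfection, and the vertices of a perfect graph $H$ can be covered by $\alpha(H)$ cliques. Such a cover implies $\Theta(H)=\alpha(H)$. Applying this to $H=G[\lceil N\omega\rceil]$ and letting $N\to\infty$ in (\ref{eq:round}), we obtain
\[
\Theta(G,\omega)=\max_{S\text{ independent}}\,\sum_{x\in S}\omega(x).
\]
Let $f(P)$ be the maximum of $H(X|U)$ over the pairs in (\ref{eq:perfect}) with $X\sim P$. This function is bounded, concave and upper semicontinuous. Maximizing separately for each value of $U$ shows that
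\[
\max_{P}\big(f(P)+\ip{P}{\log\omega}\big)=\max_{S\text{ independent}}\,\log\sum_{x\in S}\omega(x)=\log\Theta(G,\omega).
\]
So (\ref{eq:f}) for this $f$ equals (\ref{eq:dual}), which proves (\ref{eq:perfect}). Finally, every graph on at most four vertices is perfect.
\end{IEEEproof}

Conversely, $\log\Theta(G)$ is the capacity of a game-theoretic channel for every graph $G$ \cite[Thm.~23]{li}. The Shannon capacity therefore cannot be eliminated from (\ref{eq:blowup}), and it is the only ingredient there that is not single-letter. By Theorem \ref{thm:avc}, formulas (\ref{eq:dual})--(\ref{eq:perfect}) also hold for the maximal-error capacity of an AVC, with $d_{x}(q)=\min_{p\in K_{x}}D(p\Vert q)$.

\appendices

\section{Proof of Proposition \ref{prop:props}}\label{app:props}

For $q\in\Delta_{\cY}^{+}$ and $a\in W(x)$, the minimax theorem and the Gibbs variational formula give
\[
\min_{p\in a^{\circ\Delta}}D(p\Vert q)=\sup_{\lambda\ge0}\,\min_{p\in\Delta_{\cY}}\big(D(p\Vert q)+\lambda\ip{p}{a}\big)=\sup_{\lambda\ge0}\big(-\log\ip{q}{2^{-\lambda a}}\big).
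\]
Since $W(x)$ is a cone, taking the supremum over $a$ absorbs $\lambda$ and gives the stated formula. It shows that $d_{x}$ is a supremum of convex functions. Being finite and convex on the relatively open set $\Delta_{\cY}^{+}$, it is continuous there.

The function $\rI(W,\cdot)$ is an infimum of linear functions, so it is concave and upper semicontinuous. For $0<\delta<1$, every $P'$ close enough to $P$ satisfies $P'\ge(1-\delta)P$. As $d(q)\ge0$, this implies $\rI(W,P')\ge(1-\delta)\rI(W,P)$, which gives lower semicontinuity. The minimax theorem gives
\[
\max_{P}\rI(W,P)=\inf_{q\in\Delta_{\cY}^{+}}\max_{x}d_{x}(q).
\]
This is the definition of $\rI(W(\cX))$, except that $q$ is required to have full support. The restriction is harmless, since $D(p\Vert(1-\delta)q+\delta u)\le D(p\Vert q)-\log(1-\delta)$ for the uniform distribution $u$.

If no input is self-distinguishable, the words of a $G$-code are distinct, so $0\le\rC(G,P)\le\log|\cX|$. The supremum in Definition \ref{def:G} for $P$ and $\delta$ is at least $\rC(G,P')$ whenever $\Vert P'-P\Vert_{1}<\delta$. This gives upper semicontinuity. For concavity, take two $G$-codes of constant type, with lengths $k$ and $k'$. Form the product of $rk'$ copies of the first and $r'k$ copies of the second. The result is a $G$-code whose type and rate are the averages of the original types and rates, with weights $r/(r+r')$ and $r'/(r+r')$. These weights are dense in $[0,1]$, so concavity follows from Definition \ref{def:G}.

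\section{Proof of Proposition \ref{prop:infinite}}\label{app:infinite}

Restricting the inputs cannot increase the capacity. For the other direction, take a winning strategy for $(W,n,L,\epsilon)$ with $\epsilon<1/2$. Let $W'$ be the restriction of $W$ to the finitely many inputs that occur in its codewords, and let $G'$ be its confusability graph. Let $P_{m}$ be the type of $x^{n}(m)$, and let $\bar{P}$ be the average of the $P_{m}$.

By Lemma \ref{lem:conv}, the codewords form a $G'$-code. Concatenate $rL$ of them in all the ways that use each message exactly $r$ times. This gives a $G'$-code of length $rLn$, type $\bar{P}$ and size $(rL)!/(r!)^{L}$. Letting $r\to\infty$ shows that $\rC(G',\bar{P})\ge(\log L)/n$.

For $q\in\Delta_{\cY}^{+}$, the chain rule, data processing and (\ref{eq:pim}) give
\[
n\ip{P_{m}}{d(q)}\ge D(\Pi_{m}\Vert q^{n})\ge(1-\epsilon)\log\frac{1}{q^{n}(\mathcal{D}_{m})}-1.
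\]
Averaging over $m$ and applying Jensen's inequality, we get $n\rI(W',\bar{P})\ge(1-\epsilon)\log L-1$. Theorem \ref{thm:cap} now yields
\[
\rC(W')\ge\frac{(1-\epsilon)\log L-1}{n}.
\]
For any $0\le R<\rC(W)$, apply this with $L=\lfloor2^{nR}\rfloor$, letting $n\to\infty$ and then $\epsilon\to0$.

\section{Proof of Lemma \ref{lem:score}}\label{app:score}

Let $\mathcal{F}\subseteq\RR^{\cY}$ be the set of all vectors of the form
\[
v(y)=\sum_{t\in\cT}Q(t)\Big(c_{t}+\frac{1-2^{c_{t}-a_{t}(y)}}{\ln2}\Big),
\]
where $\cT$ is finite, $c_{t}\in\RR$, $a_{t}\in W(x(t))$, and $x(\cdot)$ maps $Q\in\Delta_{\cT}$ to $P$. Taking mixtures over disjoint unions of the sets $\cT$ shows that $\mathcal{F}$ is convex.

We claim that some $v\in\mathcal{F}$ satisfies $v>R$. Otherwise, $\mathcal{F}$ can be separated from the open convex set $\{v:v>R\}$. This gives $q\in\Delta_{\cY}$ with $\ip{q}{v}\le R$ for all $v\in\mathcal{F}$. Choose any portfolios $a_{x}\in W(x)$, and take $\cT=\cX$, $x(t)=t$, $Q=P$ and $c_{x}=-\log\ip{q}{2^{-a_{x}}}$. Then $\ip{q}{v}=\ip{P}{c}$, so $\ip{P}{c}\le R$. For $q':=(1-\delta)q+\delta u\in\Delta_{\cY}^{+}$, where $u$ is uniform, we have
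\[
-\log\ip{q'}{2^{-a_{x}}}\le c_{x}-\log(1-\delta).
\]
Averaging over $P$ and taking the supremum over the $a_{x}$, Proposition \ref{prop:props} gives $\rI(W,P)\le R-\log(1-\delta)$. This is a contradiction for small $\delta$.

Take $v\in\mathcal{F}$ with $v>R$, together with its representation. Rearranging, for every $y$,
\[
\sum_{t}Q(t)2^{c_{t}-a_{t}(y)}<1+(\ip{Q}{c}-R)\ln2\le2^{\ip{Q}{c}-R}.
\]
Equivalently,
\begin{equation}
\sum_{t}Q(t)2^{c_{t}-\ip{Q}{c}-a_{t}(y)}<2^{-R}\quad\text{for all }y.\label{eq:moment}
\end{equation}
These finitely many inequalities are strict, and $P$ is rational. So we can perturb $Q$ to a rational distribution that is still mapped to $P$ and still satisfies (\ref{eq:moment}).

Every word $t^{k}$ of type $Q$ has $\sum_{i}(c_{t_{i}}-\ip{Q}{c})=0$. Comparing the uniform distribution on these words with $Q^{k}$, we conclude that
\begin{align*}
\EE\Big[2^{-\sum_{i}a_{T_{i}}(y_{i})}\Big] & =\EE\Big[\prod_{i=1}^{k}2^{c_{T_{i}}-\ip{Q}{c}-a_{T_{i}}(y_{i})}\Big]\\
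 & \le(k+1)^{|\cT|}\prod_{i=1}^{k}\sum_{t}Q(t)2^{c_{t}-\ip{Q}{c}-a_{t}(y_{i})}\ \le\ (k+1)^{|\cT|}2^{-kR}.
\end{align*}

\section{Proof of Proposition \ref{prop:convex}}\label{app:convex}

Let $K,K'\subseteq\Delta_{\cY}$ be nonempty, compact and convex. If $p\in K\cap K'$, then $\ip{p}{a+b}\le0$ for all $a\in K^{\circ}$ and $b\in(K')^{\circ}$, so $a+b>0$ is impossible. If $K$ and $K'$ are disjoint, there is $g\in\RR^{\cY}$ with
\[
g_{0}:=\max_{p\in K}\ip{p}{g}<\min_{p\in K'}\ip{p}{g}=:g_{1}.
\]
Then $a:=g-g_{0}\in K^{\circ}$ and $b:=g_{1}-g\in(K')^{\circ}$ satisfy $a+b>0$. This proves the statement on distinguishability.

Every $a\in K^{\circ}$ has $K\subseteq a^{\circ\Delta}$, so $\min_{p\in a^{\circ\Delta}}D(p\Vert q)\le\min_{p\in K}D(p\Vert q)$. Conversely, let $0\le r<\min_{p\in K}D(p\Vert q)$, and apply the separation above to $K'=\{p:D(p\Vert q)\le r\}$. The resulting $a\in K^{\circ}$ has $a^{\circ\Delta}\cap K'=\emptyset$, so $\min_{p\in a^{\circ\Delta}}D(p\Vert q)>r$. This proves the formula for $d_{x}(q)$.

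Finally, $\min_{p\in K_{x,z}}D(p\Vert q)$ is convex and continuous in $q\in\Delta_{\cY}^{+}$. By the minimax theorem,
\[
\rI(W,P)=\max_{P_{Z|X}}\,\inf_{q\in\Delta_{\cY}^{+}}\,\sum_{x,z}P(x)P_{Z|X}(z|x)\min_{p\in K_{x,z}}D(p\Vert q).
\]
For a fixed $P_{Y|X,Z}$, the infimum over $q$ of the averaged divergence is $I(X,Z;Y)$, which gives the last formula.

\end{document}
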